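\documentclass[oneside, a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\Khr}{Khr}
\DeclareMathOperator{\CKhr}{CKhr}
\DeclareMathOperator{\BN}{BN}
\DeclareMathOperator{\CBN}{CBN}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lk}{lk}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Annular Khovanov Homology, Augmented Links and Orientations}
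\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang constructed a spectral sequence from the annular Khovanov homology of a link to the reduced Khovanov homology of the link together with its axis. We give a short proof of this theorem. When a crossingless annular link is augmented by its axis, its Bar-Natan spectral sequence collapses, so the saddle maps can be read off from orientations. The proof needs no explicit Khovanov cycles and does not use the functoriality theorem for link cobordisms.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kho00} is a bigraded link invariant whose graded Euler characteristic is the Jones polynomial. Three of its relatives appear in this paper. They are the reduced theory $\Khr$ for pointed links \cite{Kho03}, the filtered deformation of Lee \cite{Lee05} in the characteristic two form due to Bar-Natan \cite{BN05}, and the triply graded theory $\AKh$ for links in a thickened annulus $A\times I$ \cite{APS04}.

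Spectral sequences connect Khovanov homology to Heegaard Floer homology \cite{OS05} and to instanton homology \cite{KM11}. Their annular counterparts are due to Roberts \cite{Rob13} and Xie \cite{Xie21}. On the instanton side, Xie showed that the annular invariant of a link is the reduced invariant of the link with its axis added. Yang \cite{Yan24} found the corresponding statement for Khovanov homology.

\begin{defn}
Let $L\subset A\times I$ be an annular link, where $A\times I$ is embedded in $S^3$ as a standard solid torus. Let $K$ be a meridian of this solid torus, pushed slightly outside it. The \textit{augmentation} of $L$ is the link $\wt L=L\cup K$ with a base point $p\in K$. We call $K$ the \textit{augmenting circle}.
\end{defn}

As in \cite{Yan24}, coefficients are in $\FF=\mathbb{Z}/2\mathbb{Z}$ throughout. We write $\AKh^{i,j,k}$ for the summand in homological degree $i$, quantum degree $j$ and annular degree $k$.

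\begin{thm}[Yang]\label{main}
For every annular link $L$ there is a spectral sequence which has $E_2\cong\AKh(L)$ and converges to $\Khr(\wt L,p)$. If $\wt L$ is oriented and $\ell=\lk(L,K)$, then the summand $\AKh^{i,j,k}(L)$ of $E_2$ lies in homological degree $i+k+\ell$ and quantum degree $j+k+3\ell$.
\end{thm}

\begin{cor}
We have $\dim\AKh(L)\ge\dim\Khr(\wt L,p)$.
\end{cor}

Our purpose is to give a simpler proof of Theorem \ref{main}. We keep Yang's filtration, which comes from resolving the crossings of $L$. The difficulty is then to identify $\Khr(\wt C)$ with $\AKh(C)$ for all crossingless diagrams $C$, compatibly with saddle maps. Yang builds cycles by induction on the number of strands, and uses Jacobsson's functoriality theorem \cite{Jac04} to pass to model diagrams. The saddle maps of the models are found from explicit matrices of differentials, and a further argument restores the remaining components.

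We replace these steps by one observation. The link $\wt C$ consists of a connected sum of Hopf links and some split unknots, so its Khovanov homology has the same dimension as its Bar-Natan homology. The former is therefore the associated graded space of the latter. Bar-Natan homology has a basis indexed by orientations, and a saddle map just carries an orientation across the saddle. The generators $w_\pm$ of the annular theory become the two orientations of a nontrivial circle, and the annular formulas appear as leading terms. This works in every diagram, however the circles of $C$ are placed.

The tools are well known. The orientation basis is due to Lee \cite{Lee05}, and to Turner \cite{Tur06} in characteristic two. Its behavior under cobordisms is due to Rasmussen \cite{Ras10}, who also used it to compute Khovanov's invariant of closed surfaces \cite{Ras05}. We reprove the facts we need, using the coloring argument of Wehrli \cite{Weh08} and Bar-Natan--Morrison \cite{BM06}. Deformations of the annular theory itself are studied in \cite{GLW17,Akh20}, and the deformed saddle maps in Section \ref{saddles} resemble those of Akhmechet \cite{Akh20}. Gorsky and Wedrich \cite{GW19} have a related spectral sequence in characteristic zero, for satellites of the Hopf link in which one pattern is a braid closure. No result of \cite{Yan24} is used below.

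Section \ref{review} fixes conventions and recalls the standard facts. Section \ref{unlink} treats crossingless diagrams, and Section \ref{ss} deduces Theorem \ref{main}.

\section{Review of Khovanov homology theories}\label{review}

\subsection{Reduced Khovanov homology}

Let $V$ have basis $v_+=1$ and $v_-=x$. For $\epsilon\in\{0,1\}$, make $V$ a Frobenius algebra with unit $1$ by
\begin{equation}\label{frob}
x^2=\epsilon x,\qquad \Delta(1)=1\otimes x+x\otimes 1+\epsilon\,1\otimes 1,\qquad \Delta(x)=x\otimes x.
\end{equation}
Let $P\subset S^2$ be a link diagram with a base point $p$. Its resolutions $P_u$ are indexed by $0$--$1$ vectors $u$, and $|u|$ is the number of $1$-smoothings. A \textit{state} is a resolution with a label $v_\pm$ on each circle, the label on the circle through $p$ being $v_-$. The states span a complex whose differential is the sum, over the edges of the cube of resolutions, of multiplications and comultiplications. For $\epsilon=0$ this is the reduced Khovanov complex $\CKhr(P)$, with homology $\Khr(P)$.

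A state has homological degree $h=|u|$. Its quantum degree $q$ is $|u|$ plus the sum of the signs of the labels on the unpointed circles. For diagrams we use these unshifted degrees unless we say otherwise. If $P$ is oriented and has $n_+$ positive and $n_-$ negative crossings, the \textit{normalized} degrees are
\[(h-n_-,\ q+n_+-2n_-).\]
The oriented resolution has $|u|=n_-$. Diagrams of isotopic pointed links are related by isotopies of $S^2$ and Reidemeister moves away from $p$, and in normalized degrees $\Khr$ is an invariant of oriented pointed links \cite{Kho03}.

A connected sum at the base points tensors the reduced complexes, and the positive Hopf link has Poincar\'e polynomial $q+t^2q^5$. So for a pointed unknot together with $c$ positively linking meridians, the Poincar\'e polynomial of $\Khr$ is
\begin{equation}\label{hopf}
(q+t^2q^5)^c.
\end{equation}

A \textit{saddle} $P\to P'$ is a surgery along a band that lies in one region of $P$ and misses $p$. For either value of $\epsilon$ it induces a chain map $S$, which multiplies or comultiplies in each resolution.

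\subsection{Bar-Natan's deformation}

For $\epsilon=1$ we denote the complex by $\CBN(P)$ and its homology by $\BN(P)$. The terms of \eqref{frob} that contain $\epsilon$ raise $q$ by $2$ relative to the others. Hence the states with $q\ge m$ span a subcomplex $\cF^m$, and the associated graded complex is $\CKhr(P)$. We give $\BN(P)$ the induced filtration. A saddle map sends $\cF^m$ into $\cF^{m-1}$, and its associated graded map is the Khovanov saddle map.

\begin{lem}\label{collapse}
If $\dim\Khr(P)=\dim\BN(P)$, then $\Khr(P)\cong\gr\BN(P)$. These isomorphisms commute with saddle maps between diagrams that satisfy the hypothesis.
\end{lem}

\begin{proof}
The spectral sequence of $\cF$ has $E_1=\Khr(P)$ and $E_\infty=\gr\BN(P)$. By hypothesis its differentials vanish from $E_1$ on, so $E_1=E_\infty$. A filtered chain map induces a map of spectral sequences, which gives the second claim.
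\end{proof}

For $\epsilon=1$, the basis $a=x$, $b=1+x$ of $V$ satisfies
\begin{equation}\label{diag}
a^2=a,\qquad b^2=b,\qquad ab=0,\qquad \Delta(a)=a\otimes a,\qquad\Delta(b)=b\otimes b.
\end{equation}
Fix a direction on the pointed component. An \textit{orientation} of $P$ will always mean one that extends this direction. Shade the regions of $P$ as a checkerboard, with the region on the left of $p$ shaded. Given an orientation $o$, color an edge of $P$ by $a$ if the region on its left is shaded, and by $b$ otherwise. Each circle of the oriented resolution then has a single color, and these colors define an element $\fs_o\in\CBN(P)$.

\begin{prop}[\cite{Lee05,Tur06,Ras10}]\label{lee}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The $\fs_o$ are cycles, and their classes form a basis of $\BN(P)$.
\item A saddle map sends $\fs_o$ to $\fs_{o'}$ if $o$ induces an orientation $o'$ of $P'$, and to $0$ otherwise.
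\item A Reidemeister move away from $p$ induces an isomorphism on $\BN$ that preserves the normalized homological degree, the normalized filtration, and the class $[\fs_o]$ of each orientation.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Label circles by $a$ and $b$ instead of $v_\pm$. By \eqref{diag}, the complex splits as a direct sum over colorings of the edges of $P$ that have color $a$ at $p$. If the four edges at some crossing have the same color, the summand is the cone of an isomorphism and is acyclic. Otherwise each crossing has at most one smoothing that respects the colors, and it has one exactly when the colors around it read $a,a,b,b$. So the summand is zero unless the color changes along both strands at every crossing, in which case it is one-dimensional. The shaded side of a strand also changes at every crossing. These colorings are therefore exactly the ones given by orientations.

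(ii) The orientation $o$ induces an orientation of $P'$ exactly when the two arcs joined by the band have the same color. Now apply \eqref{diag}.

(iii) By \cite[Theorem 1 and Section 9.3]{BN05}, a move in a disk induces a filtered homotopy equivalence of normalized unreduced complexes, built from cobordisms that are products outside the disk. It commutes with the chain map $X_z$ that multiplies by $x$ at a point $z$ of the diagram outside the disk. In particular it restricts to the reduced complexes, which are the images of the idempotent $X_p$. Choose such a point $z$ on each component. Then $X_z\fs_o$ is $\fs_o$ or $0$ according as the color at $z$ is $a$ or $b$. These colors determine $o$, so $[\fs_o]$ is the only nonzero class with its list of eigenvalues. The move does not change the shading outside the disk, and hence it preserves $[\fs_o]$.
\end{proof}

\subsection{Annular Khovanov homology}

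A circle in $A$ is \textit{trivial} if it bounds a disk, and \textit{nontrivial} otherwise. For a crossingless diagram $C\subset A$, the space $\AKh(C)$ is a tensor product with a factor $V$ for each trivial circle and a factor $\FF\{w_+,w_-\}$ for each nontrivial circle. A standard basis vector has \textit{degree} $(j,k)$, where $j$ is the sum of the signs of all its labels and $k$ is the sum of the signs of its labels $w_\pm$.

A saddle that involves only trivial circles acts by \eqref{frob} with $\epsilon=0$. The other saddles act by
\begin{equation}\label{annular}
\begin{aligned}
&v_+\otimes w_\pm\mapsto w_\pm, &\quad& v_-\otimes w_\pm\mapsto 0, &\quad& w_\pm\mapsto v_-\otimes w_\pm,\\
&w_\pm\otimes w_\mp\mapsto v_-, && w_\pm\otimes w_\pm\mapsto 0,\\
&v_+\mapsto w_+\otimes w_-+w_-\otimes w_+, && v_-\mapsto 0.
\end{aligned}
\end{equation}
For a diagram $D$ of an annular link $L$, the sum of the saddle maps is a differential on $\bigoplus_u\AKh(D_u)$, and the homology is $\AKh(L)$ \cite{APS04,Rob13}. A vector of degree $(j,k)$ in $\AKh(D_u)$ has unshifted degree $(|u|,|u|+j,k)$. The first two entries are normalized as before.

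\section{The unlink case}\label{unlink}

Fix a radial arc $\gamma$ across $A$. Let $D$ be an annular diagram that meets $\gamma$ transversely in $n$ points, none of them a crossing. We draw $K$ as the boundary of a thin neighborhood of $\gamma$, passing over $D$ along one side and under $D$ along the other. This gives a diagram $\wt D$ of the augmentation. Fix a direction on $K$. If $D$ is oriented and has linking number $\ell$ with $K$, then among the $2n$ new crossings
\begin{equation}\label{signs}
n+\ell\text{ are positive and }n-\ell\text{ are negative.}
\end{equation}

\subsection{Homology groups}

Let $C$ be a crossingless annular diagram that meets $\gamma$ in $n$ points. Name the two orientations of each circle $\alpha$ and $\beta$. On a nontrivial circle, $\alpha$ is the one that has linking number $-1$ with $K$. On a trivial circle the names are chosen arbitrarily. Proposition \ref{lee}(i) identifies $\BN(\wt C)$ with the tensor product of one copy of $\FF\{\alpha,\beta\}$ for each circle of $C$. Define a linear isomorphism $\Psi_C\colon\AKh(C)\to\BN(\wt C)$ factor by factor:
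\[w_+\mapsto\alpha,\qquad w_-\mapsto\beta,\qquad v_+\mapsto\alpha+\beta,\qquad v_-\mapsto\alpha.\]

\begin{prop}\label{filt}
We have $\dim\Khr(\wt C)=\dim\BN(\wt C)$. If $y$ is a standard basis vector of degree $(j,k)$, then $\Psi_C(y)$ has homological degree $n+k$. The subspace $\cF^m\BN(\wt C)$ is spanned by those $\Psi_C(y)$ with $n+j+k\ge m$.
\end{prop}

\begin{proof}
Let $c$ be the number of nontrivial circles. Orient $C$ so that each of them links $K$ positively. By \eqref{signs}, the degrees $(n+k,\,n+j+k)$ in the statement normalize to
\begin{equation}\label{target}
(k+c,\ j+k+3c).
\end{equation}
By Proposition \ref{lee}(iii), we may check the normalized statement in any diagram of the pointed link $\wt C$. This link consists of $K$, $c$ meridians of $K$, and a split unknot for each trivial circle. We use a connected sum of $c$ positive two-crossing Hopf diagrams, together with disjoint small circles.

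Suppose first that there are no trivial circles. By \eqref{hopf} and Proposition \ref{lee}(i), both homology groups have dimension $2^c$. Moreover, the part of $\Khr$ in homological degree $2e$ lies entirely in quantum degree $c+4e$. By Lemma \ref{collapse}, the filtration on the degree $2e$ part of $\BN$ has a single jump, at $c+4e$. Now let $y$ have $e$ labels $w_+$, so that $j=k=2e-c$. Then $\Psi_C(y)=[\fs_o]$, where $o$ reverses $e$ of the meridians. This orientation has $2e$ negative crossings, so $\fs_o$ has homological degree $2e$. Since $(2e,\,c+4e)$ equals \eqref{target}, the statement holds in this case.

Adding a disjoint circle tensors both complexes with $V$, and so doubles both dimensions. On the new factor, $\alpha$ and $\beta$ are $a$ and $b$ in some order. Thus $\Psi_C$ sends $v_+$ to $a+b=1$, and sends $v_-$ to $x$ or $x+1$. In either case it preserves the filtration of $V$, so the statement persists.
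\end{proof}

By Lemma \ref{collapse} and Proposition \ref{filt}, taking leading terms of $\Psi_C$ gives an isomorphism
\begin{equation}\label{phi}
\Phi_C\colon\AKh(C)\longrightarrow\gr\BN(\wt C)\cong\Khr(\wt C),\qquad (j,k)\mapsto(n+k,\ n+j+k).
\end{equation}
Exchanging the names $\alpha$ and $\beta$ on a trivial circle changes the image of $v_-$ by the image of $v_+$, which lies in higher filtration. Hence $\Phi_C$ does not depend on these names.

\subsection{Saddle maps}\label{saddles}

\begin{thm}\label{natural}
Let $C\to C'$ be a saddle between crossingless annular diagrams, whose band is disjoint from $K$. Then $\Phi_C$ and $\Phi_{C'}$ identify the annular saddle map $\AKh(C)\to\AKh(C')$ with the Khovanov saddle map $\Khr(\wt C)\to\Khr(\wt{C'})$.
\end{thm}

\begin{proof}
The saddle has a pair of circles at one end and a single circle at the other. Each of the two orientations of the single circle corresponds, across the band, to an orientation of the pair. By Proposition \ref{lee}(ii), the map $S$ on $\BN$ follows this correspondence, and a merge kills the other two orientations of the pair. On the factors of all other circles $S$ is the identity, if we use the same names for them in $C$ and $C'$.

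Corresponding orientations have the same total linking number with $K$. This leaves three cases. In each we choose convenient names on the trivial circles and write out $\Psi_{C'}^{-1}S\,\Psi_C$, using $\alpha=v_-$ and $\beta=v_-+v_+$ on those circles.

\smallskip
\textit{Case 1: all three circles are trivial.} The correspondence is $\alpha\otimes\alpha\leftrightarrow\alpha$ and $\beta\otimes\beta\leftrightarrow\beta$. This is \eqref{diag}, so the merge and the split are given by \eqref{frob} with $\epsilon=1$.

\smallskip
\textit{Case 2: the single circle and one circle of the pair are nontrivial.} The correspondence is $\alpha\otimes w_+\leftrightarrow w_+$ and $\beta\otimes w_-\leftrightarrow w_-$. The merge and the split are
\begin{gather*}
v_+\otimes w_\pm\mapsto w_\pm,\qquad v_-\otimes w_+\mapsto[w_+],\qquad v_-\otimes w_-\mapsto0;\\
w_+\mapsto v_-\otimes w_+,\qquad w_-\mapsto v_-\otimes w_-+[v_+\otimes w_-].
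\end{gather*}

\textit{Case 3: the single circle is trivial and both circles of the pair are nontrivial.} The correspondence is $w_+\otimes w_-\leftrightarrow\alpha$ and $w_-\otimes w_+\leftrightarrow\beta$. The merge and the split are
\begin{gather*}
w_+\otimes w_-\mapsto v_-,\qquad w_-\otimes w_+\mapsto v_-+[v_+],\qquad w_\pm\otimes w_\pm\mapsto0;\\
v_+\mapsto w_+\otimes w_-+w_-\otimes w_+,\qquad v_-\mapsto[w_+\otimes w_-].
\end{gather*}

Every term preserves $k$. The terms in square brackets, and the $\epsilon$-terms in Case 1, raise $j$ by one. All other terms lower $j$ by one. Since $n$ is the same for $C$ and $C'$, Proposition \ref{filt} shows that passing to the associated graded map deletes exactly the terms that raise $j$. What remains is \eqref{frob} with $\epsilon=0$ in Case 1, and \eqref{annular} in Cases 2 and 3. By Lemma \ref{collapse}, this associated graded map is the Khovanov saddle map.
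\end{proof}

\section{The spectral sequence}\label{ss}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be a diagram of $L$ as in Section \ref{unlink}. Sorting the states of $\wt D$ by their smoothings $u$ at the crossings of $D$ gives
\[\CKhr(\wt D)=\bigoplus_u\CKhr(\wt{D_u}),\qquad d=d_K+d_D.\]
Here $d_K$ is the differential of the summands, and $d_D$ is the sum of the saddle maps at the crossings of $D$. The filtration by $|u|$ is finite, so its spectral sequence converges to $\Khr(\wt L,p)$. The first page is $\bigoplus_u\Khr(\wt{D_u})$, with the differential induced by $d_D$. By Theorem \ref{natural}, the map $\bigoplus_u\Phi_{D_u}$ is an isomorphism from the annular complex of $D$ to this page. Hence $E_2\cong\AKh(L)$.

By \eqref{phi}, this isomorphism sends the unshifted degree $(i,j,k)$ to the unshifted degree $(i+k+n,\,j+k+n)$. The crossings of $D$ contribute the same normalizing shift on both sides. By \eqref{signs}, the crossings on $K$ contribute a further shift $(\ell-n,\,3\ell-n)$. The result is $(i+k+\ell,\,j+k+3\ell)$.
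\end{proof}

\begin{exmp}
Let $L$ be the closure of the positive $2$-braid $\sigma_1$, oriented so that $\ell=2$. Then $\AKh(L)$ has four generators, in degrees $(0,-1,-2)$, $(0,1,0)$, $(1,3,0)$ and $(0,3,2)$. Theorem \ref{main} places them in degrees $(0,3)$, $(2,7)$, $(3,9)$ and $(4,11)$. The differentials preserve the quantum degree, so they all vanish. We recover the reduced Khovanov homology of the torus link $\wt L=T(2,4)$.
\end{exmp}

\begin{rem}
Yang also notes that the pages from $E_2$ on do not depend on $D$. This is not part of Theorem \ref{main}, but we recall why it holds. It suffices to give, for each of the following three moves, a filtered chain map that is an isomorphism on $E_2$.

For a Reidemeister move of $D$ away from $K$, the local maps and homotopies of \cite{BN05} commute with $d_K$, so they induce a homotopy equivalence on $E_1$. Pushing an arc of $D$ across $\gamma$ consists of two Reidemeister II moves with $K$. Their maps preserve $u$ and are isomorphisms on $E_1$. Pushing a crossing of $D$ across $\gamma$ consists of two Reidemeister III moves. Write both complexes as cones over that crossing, as in \cite[Section 4.3]{BN05}. The maps constructed there are triangular with homotopy equivalences on the diagonal, so they are filtered and are isomorphisms on $E_1$.
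\end{rem}

\begin{thebibliography}{GLW17}

\bibitem[Akh20]{Akh20} R. Akhmechet, \textit{Equivariant annular Khovanov homology}, arXiv:2008.00577.

\bibitem[APS04]{APS04} M. Asaeda, J. Przytycki and A. Sikora, \textit{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. \textbf{4} (2004), 1177--1210.

\bibitem[BN05]{BN05} D. Bar-Natan, \textit{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BM06]{BM06} D. Bar-Natan and S. Morrison, \textit{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. \textbf{6} (2006), 1459--1469.

\bibitem[GW19]{GW19} E. Gorsky and P. Wedrich, \textit{Evaluations of annular Khovanov--Rozansky homology}, arXiv:1904.04481.

\bibitem[GLW17]{GLW17} J. E. Grigsby, A. Licata and S. Wehrli, \textit{Annular Khovanov--Lee homology, braids, and cobordisms}, Pure Appl. Math. Q. \textbf{13} (2017), 389--436.

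\bibitem[Jac04]{Jac04} M. Jacobsson, \textit{An invariant of link cobordisms from Khovanov homology}, Algebr. Geom. Topol. \textbf{4} (2004), 1211--1251.

\bibitem[Kho00]{Kho00} M. Khovanov, \textit{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kho03]{Kho03} M. Khovanov, \textit{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003), 365--374.

\bibitem[KM11]{KM11} P. Kronheimer and T. Mrowka, \textit{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011), 97--208.

\bibitem[Lee05]{Lee05} E. S. Lee, \textit{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \textit{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[Ras05]{Ras05} J. Rasmussen, \textit{Khovanov's invariant for closed surfaces}, arXiv:math/0502527.

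\bibitem[Ras10]{Ras10} J. Rasmussen, \textit{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Rob13]{Rob13} L. Roberts, \textit{On knot Floer homology in double branched covers}, Geom. Topol. \textbf{17} (2013), 413--467.

\bibitem[Tur06]{Tur06} P. Turner, \textit{Calculating Bar-Natan's characteristic two Khovanov homology}, J. Knot Theory Ramifications \textbf{15} (2006), 1335--1356.

\bibitem[Weh08]{Weh08} S. Wehrli, \textit{A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications \textbf{17} (2008), 1561--1574.

\bibitem[Xie21]{Xie21} Y. Xie, \textit{Instantons and annular Khovanov homology}, Adv. Math. \textbf{388} (2021), 107864.

\bibitem[Yan24]{Yan24} H. Yang, \textit{Annular Khovanov homology and augmented links}, Algebr. Geom. Topol. \textbf{24} (2024), 325--339; arXiv:2109.02036.

\end{thebibliography}

\end{document}
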